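\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\vp}{\varphi}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}

\title{Proper conflict-free coloring of graphs with bounded treewidth and of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is {\it conflict-free} if every vertex with a neighbor sees some color exactly once among its neighbors.
We prove that $\lceil 3(w+1)/2\rceil$ colors suffice for every graph of treewidth at most $w$, where the previous bound was $2w+1$, and we construct graphs of treewidth at most $w$ that need $\lceil 4(w+1)/3\rceil$ colors.

Fabrici et al.\ conjectured that six colors suffice for all planar graphs.
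We prove this conjecture for planar graphs with girth at least $5$, and for triangle-free planar graphs with minimum degree at least $3$.
We also construct a triangle-free planar graph that needs six colors.
\end{abstract}

\section{Introduction and notation}

Graphs are finite and simple, and multigraphs may have parallel edges but no loops.
A proper $c$-coloring is a {\it proper conflict-free $c$-coloring}, or PCF $c$-coloring, if the neighborhood of every non-isolated vertex contains some color exactly once.
We write $\pcf(G)$ for the least $c$ that allows such a coloring of $G$.

This parameter is due to Fabrici et al.~\cite{FLRS}, who showed that its maximum over planar graphs is between $6$ and $8$, and conjectured that it is $6$.
Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS} recently lowered the upper bound to $7$.
Following Caro, Petru\v sevski, and \v Skrekovski~\cite{CPS}, Cho, Choi, Kwon, and Park~\cite{CCKP} found the sharp bound on the maximum average degree that forces $\pcf(G)\le c$ for each $c\ge5$.
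These bounds are all below $4$, because of subdivided complete graphs.
Beyond that point one needs a structural notion of sparseness, as in the work of Liu~\cite{Liu} and Hickingbotham~\cite{Hick}.
To our knowledge, the best earlier bounds for the classes considered here are the following.

\begin{theorem}\label{thm:known}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item {\rm\cite{Liu}} If $G$ has treewidth at most $w$, then $\pcf(G)\le 2w+1$.
\item {\rm\cite{JLS}} If $G$ is planar, then $\pcf(G)\le7$.
\item {\rm\cite{CCKP}} If $G$ is planar with girth at least $6$ (resp.\ $7$), then $\pcf(G)\le6$ (resp.\ $5$).
\end{enumerate}
\end{theorem}

The factor $2$ in (i) is the cost of greedy coloring: each colored neighbor forbids its own color and a color that it sees only once.
For list coloring this cost cannot be avoided (see Section~\ref{sec:remarks}).
Our first result shows that for ordinary coloring, three colors are enough for every two neighbors.

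\begin{theorem}\label{thm:upper}
If $G$ has treewidth at most $w$, then $\pcf(G)\le\left\lceil\frac{3(w+1)}{2}\right\rceil$.
\end{theorem}

These graphs are properly $(w+1)$-colorable, so one might hope for a bound of $w+o(w)$.
This is false.

\begin{theorem}\label{thm:lower}
For every $w\ge1$, some graph $G$ of treewidth at most $w$ has $\pcf(G)\ge\left\lceil\frac{4(w+1)}{3}\right\rceil$.
\end{theorem}

In particular, for $t\ge3$ there are $K_t$-minor-free graphs with $\pcf\ge\frac43(t-1)$.
Theorem~\ref{thm:lower} and the $5$-cycle show that Theorem~\ref{thm:upper} is sharp for $w\in\{1,2,3\}$.

We now turn to planar graphs.
Cho et al.~\cite{CCKP} proved that seven colors suffice when the girth is at least $5$.
We obtain the conjectured bound for these graphs, and also for a class that contains all $3$-connected triangle-free planar graphs.

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph. If $G$ has girth at least $5$, or if $G$ is triangle-free with minimum degree at least $3$, then $\pcf(G)\le6$.
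\end{theorem}

In the other direction, forbidding triangles alone does not bring the bound below six.

\begin{theorem}\label{thm:example}
There is a triangle-free planar graph $G$ with $\pcf(G)\ge6$.
\end{theorem}

We do not settle the conjecture of Fabrici et al.\ in full, and we do not determine the optimal constant between $\frac43$ and $\frac32$ for treewidth.

Both upper bounds split the colors into palettes of size three, and let most vertices find their unique color in their own palette.
The starting point is that forests are PCF $3$-colorable~\cite{CPS}; the difficulty is a vertex with no neighbor in its own palette.
In Section~\ref{sec:upper} we let such a vertex wait for a neighbor, and keep Hall's condition for the waiting vertices.
This proves Theorem~\ref{thm:upper}.
Section~\ref{sec:lower} contains the constructions for Theorems~\ref{thm:lower} and~\ref{thm:example}; the first adapts a gadget of Abel et al.~\cite{Abel}.
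Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}.
There we refine Thomassen's theorem~\cite{Tho} that a planar graph splits into two induced subgraphs whose only cycles are triangles, using Tutte cycles in the dual as Knauer, Rambaud, and Ueckerdt~\cite{KRU} do.

The following notation is used throughout.
A $d$-vertex has degree $d$.
For a subgraph or vertex set $X$, we let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.
Along with its color $\vp(v)$, each non-isolated vertex $v$ gets a {\it reserved color} $\alpha(v)\ne\vp(v)$, which in the finished coloring appears exactly once on $N(v)$.
The neighbor with color $\alpha(v)$ is the {\it witness} of $v$, and $P(v)=\{\vp(v),\alpha(v)\}$ is the {\it pair} of $v$.
Thus no neighbor of $v$ except its witness has a color in $P(v)$.
To {\it assign} $(a,b)$ to $v$ is to set $\vp(v)=a$ and $\alpha(v)=b$.

\section{Graphs with bounded treewidth: Upper bound}\label{sec:upper}

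This section proves Theorem~\ref{thm:upper}.
Put $k=w+1$, and assume that $G$ has no isolated vertex.
Take a chordal supergraph $G'$ on $V(G)$ with clique number at most $k$, and order the vertices as $v_1,\dots,v_n$ so that the earlier $G'$-neighbors of each vertex form a clique.
Let $C_i$ be the component of $G[\{v_i,\dots,v_n\}]$ containing $v_i$.
Each vertex of $N(C_i)$ precedes $v_i$ and is joined to $v_i$ by a path through later vertices.
By repeatedly bypassing the latest vertex of this path, we see that it is a $G'$-neighbor of $v_i$.
Hence $|N(C_i)|\le k-1$.

Split the $\lceil 3k/2\rceil$ colors into $\lfloor k/2\rfloor$ {\it palettes} of size $3$ and, if $k$ is odd, one palette of size $2$.
In a partial coloring, a colored vertex $x$ is {\it waiting} if $\alpha(x)$ does not yet appear on $N(x)$.
We maintain a proper partial coloring with the following properties.

\begin{enumerate}[({A}1)]
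\item For every colored $x$, the color $\alpha(x)$ appears at most once on $N(x)$.
\item If a colored vertex has an uncolored neighbor, then its pair lies in one palette.
\item The colored neighbors of an uncolored vertex have distinct colors.
\item If $D$ is a component of the subgraph induced by the uncolored vertices, $x,x'\in N(D)$ are distinct, and $x$ is waiting, then $\alpha(x)\notin P(x')$.
\item Every set $W$ of waiting vertices has at least $|W|$ uncolored neighbors.
\end{enumerate}

When all vertices are colored, none is waiting by (A5), so the coloring is PCF by (A1).

Let $x$ be waiting and let $y$ be an uncolored neighbor of $x$.
We say that $y$ {\it serves} $x$ when we assign $(\alpha(x),\vp(x))$ to $y$.

\begin{lemma}\label{lem:serve}
Serving preserves properness and {\rm(A1)--(A4)}, and afterwards neither $x$ nor $y$ is waiting.
\end{lemma}
\begin{proof}
Let $D$ be the uncolored component containing $y$.
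By (A4), $\alpha(x)$ is not the color of any vertex of $N(D)$, and it is reserved there only by $x$.
This gives properness, (A3), and (A1) for the previously colored vertices.
By (A3), $y$ sees $\vp(x)$ exactly once.
Since $P(y)=P(x)$, (A2) and (A4) persist.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $U$ be a set of uncolored vertices with $|N(W)\cap U|\ge|W|$ for every set $W$ of waiting vertices.
Then we can serve some waiting vertices by vertices of $U$ so that afterwards
\begin{enumerate}[(i)]
\item none of the vertices just served has an uncolored neighbor in $U$;
\item every non-empty set $W$ of waiting vertices has more than $|W|$ uncolored neighbors in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_0$ be a maximal, possibly empty, set of waiting vertices with $|N(W_0)\cap U|=|W_0|$.
By Hall's theorem, $W_0$ can be matched onto $N(W_0)\cap U$.
Serve along the edges of this matching, one at a time.
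Then (i) holds.
If $W$ violated (ii), then $W_0\cup W$ would contradict the maximality of $W_0$.
\end{proof}

We proceed in steps $i=1,\dots,n$.
Before step $i$, the vertices $v_1,\dots,v_{i-1}$ are colored and include all waiting vertices.
Write $v=v_i$.
First apply Lemma~\ref{lem:hall} with $U$ the set of all uncolored vertices.
If $v$ is now colored, then the step is over.
Otherwise, (ii) allows us to apply the lemma again, with $U$ the set of uncolored vertices other than $v$.
After this,
\begin{equation}\label{eq:surplus}
\text{every non-empty waiting set $W$ has more than $|W|$ uncolored neighbors besides $v$.}
\end{equation}
We then color $v$ according to one of the six cases below.
Only Case~6 colors a second vertex, and that vertex has two neighbors among $v_1,\dots,v_i$ colored from its own palette.

Let $D$ be the uncolored component containing $v$, so $D\subseteq C_i$.
Since $|N(C_i)|\le k-1$, some palette $\Pi$ is either unused on $N(C_i)$, or has size $3$ and is used on exactly one vertex of $N(C_i)$.
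Let $Q$ be the set of vertices of $N(D)$ colored from $\Pi$.
By (A2), the pairs of the other vertices of $N(D)$ are disjoint from $\Pi$.

\begin{claim}\label{claim:light}
Either $|Q|\le1$, or $Q$ consists of two non-waiting vertices with the same pair, at least one of which is adjacent to $v$. If $|\Pi|=2$, then $Q=\emptyset$.
\end{claim}
\begin{proof}
We have $Q\subseteq V(C_i)\cup N(C_i)$, so we may assume that $Q$ contains a vertex $y$ of $C_i$.
It was not colored in Case~6 of an earlier step, since then two vertices of $N(C_i)$ would be colored from $\Pi$.
So $y$ served a vertex $u\in N(C_i)$, and $P(u)=P(y)\subseteq\Pi$.
Hence $|\Pi|=3$, and $u$ is the only vertex of $N(C_i)$ colored from $\Pi$.
A vertex is served at most once, so $Q\subseteq\{u,y\}$.
By Lemma~\ref{lem:hall}~(i), $u$ has no uncolored neighbor other than $v$.
Thus $u\in Q$ implies that $u$ is adjacent to $v$.
\end{proof}

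Name the colors of $\Pi$ as $1,2$ and, if present, $3$, so that each vertex of $Q$ has the pair $\{1,2\}$.

\medskip\noindent
{\it Case 1: $v$ has a neighbor $x\in Q$.}
Assign $(3,\vp(x))$ to $v$.
The color $3$ lies in no pair on $N(D)$, and $v$ sees $\vp(x)$ exactly once by (A3).
If a vertex of $Q$ is waiting, then it is $x$, and $\alpha(x)\notin P(v)$.
So (A1)--(A4) hold.

\medskip\noindent
{\it Case 2: $v$ has no neighbor in $Q$ and no uncolored neighbor.}
Color $v$ with $1$, and reserve the color of any neighbor of $v$.
By (A3), $v$ sees this color exactly once.
Properties (A2)--(A4) do not involve $v$.

\medskip
In the remaining cases $v$ has an uncolored neighbor and no neighbor in $Q$, so it sees no color of $\Pi$.
By Claim~\ref{claim:light}, either $Q=\emptyset$ or $Q=\{x\}$, where we may assume that $\vp(x)=1$ and $\alpha(x)=2$.

\medskip\noindent
{\it Case 3: $Q=\emptyset$.} Assign $(1,2)$ to $v$.

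\smallskip\noindent
{\it Case 4: $x$ is not waiting.} Assign $(2,3)$ to $v$.

\smallskip\noindent
{\it Case 5: $x$ is waiting, and $x$ and $v$ have no common uncolored neighbor.} Assign $(1,3)$ to $v$.

\medskip
In Cases 3--5, $v$ becomes waiting, and (A1) and (A2) clearly hold.
The color of $v$ already appears on $N(D)$ only in Case~5, whose hypothesis preserves (A3).
For (A4), note that $\alpha(v)$ lies in no pair on $N(D)$, and that $\alpha(x)\notin P(v)$ in Case~5.

\medskip\noindent
{\it Case 6: $x$ is waiting, and $x$ and $v$ have a common uncolored neighbor $y$.}
Assign $(3,2)$ to $v$ and $(2,1)$ to $y$.
No vertex of $N(D)$ has color $2$ or $3$, and only $x$ has color $1$.
Hence $y$ is the witness of both $x$ and $v$, and $x$ is the witness of $y$.
None of the three is waiting, and (A1)--(A4) hold.

\medskip
In every case the coloring is proper, and it remains to check (A5).
In Cases 1, 2, and~6, no vertex becomes waiting and at most one vertex besides $v$ is colored, so (A5) follows from~\eqref{eq:surplus}.
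In Cases 3--5, the only new waiting vertex is $v$.
It has an uncolored neighbor, and \eqref{eq:surplus} covers every set containing another waiting vertex.
This completes step $i$, and proves Theorem~\ref{thm:upper}.

\section{Graphs with bounded treewidth: Lower bounds}\label{sec:lower}

\subsection{Arbitrary treewidth}

We use a simplified form of a construction in~\cite{Abel}.
Let $H_1=K_1$.
For $s\ge2$, obtain $H_s$ from $K_s$ by adding, for each vertex $v$ of $K_s$, two copies of $H_{s-1}$ with all their vertices joined to $v$.
By induction, $H_s$ has a tree decomposition with bags of size at most $s$.

\begin{lemma}\label{lem:abel}
If a proper partial coloring of $H_s$ uses fewer than $s$ colors, then some uncolored vertex sees no color exactly once.
\end{lemma}
\begin{proof}
This is clear for $s=1$.
For $s\ge2$, some vertex $v$ of $K_s$ is uncolored.
If a copy of $H_{s-1}$ joined to $v$ uses fewer than $s-1$ colors, then apply induction to it.
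Otherwise $v$ sees each of the $s-1$ colors at least twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=w+1$ and $j=\lceil k/3\rceil$.
For $i=j,j-1,\dots,0$, we define a graph $A_i$ with {\it roots} $h_1,\dots,h_i$.
The graph $A_j$ consists of the roots and a clique of $k-j$ vertices, each joined to all roots.
For $i<j$, the graph $A_i$ consists of the roots, a copy $H$ of $H_{2i+1}$ with no edges to the roots, and, for each $u\in V(H)$, two copies of $A_{i+1}$ with roots $h_1,\dots,h_i,u$.
Note that in $A_i$, a vertex adjacent to one root is adjacent to all roots.

By downward induction, $A_i$ has a tree decomposition with bags of size at most $k$, each containing all roots.
Indeed, adding the roots to the bags of $H$ gives bags of size at most $3i+1\le k$, and the copies for $u$ can be attached to a bag containing $u$.
So $G=A_0$ has treewidth at most $w$.

Fix a PCF coloring of $G$ and a witness for each non-isolated vertex.
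Call one of the copies of $A_i$ in this construction {\it clean} if its roots have pairwise disjoint pairs, and none of its other vertices is the witness of a root.
Then $A_0$ is clean.

Consider a clean copy of $A_i$ with $i<j$, and let $\Gamma$ be the set of the $2i$ colors in the pairs of its roots.
Apply Lemma~\ref{lem:abel} to $H$, regarding only the vertices with colors in $\Gamma$ as colored.
We get $u\in V(H)$ such that $\vp(u)\notin\Gamma$ and no color of $\Gamma$ appears exactly once on the neighbors of $u$ in $H$.
Each other neighbor of $u$ is adjacent to all roots and is the witness of none, so its color is not in $\Gamma$.
Hence $P(u)\cap\Gamma=\emptyset$.
One of the two copies of $A_{i+1}$ for $u$ misses the witness of $u$, and this copy is clean.

Therefore some copy of $A_j$ is clean.
Its clique uses $k-j$ colors outside the $2j$ colors in the pairs of its roots, so $\pcf(G)\ge k+j=\lceil 4k/3\rceil$.
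\end{proof}

\subsection{A triangle-free planar graph}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
To {\it link} two vertices, give them five new common neighbors $m$, $p_1$, $p_1'$, $p_2$, $p_2'$, and for $i\in\{1,2\}$ add a $2$-vertex adjacent to $p_i$ and $p_i'$.
Let $G$ be obtained from two disjoint $4$-cycles and a vertex $v$ by linking $v$ to each of the eight cycle vertices.
Then $G$ is planar and triangle-free.

Suppose that $G$ has a PCF $5$-coloring, with $\vp(v)=1$ and $\alpha(v)=2$.
For one of the two $4$-cycles, say $C$, the four links miss the witness of $v$.
So the common neighbors in these links have colors in $\{3,4,5\}$.

Let $u\in V(C)$.
The $2$-vertex $m$ of its link forces $\vp(u)\ne1$.
Thus no neighbor of $u$ has color $1$, and $1\notin P(u)$.
For some $i$, neither $p_i$ nor $p_i'$ is the witness of $u$.
These two vertices have distinct colors outside $P(u)\cup\{1,2\}$, so $2\in P(u)$.
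Hence every closed neighborhood in $C$ contains exactly one vertex of color $2$.
Each such vertex lies in three of the four closed neighborhoods, which is a contradiction.
\end{proof}

\section{Planar graphs with girth at least $5$ are PCF $6$-colorable}\label{sec:planar}

A {\it bicoloring} is any coloring of the vertices with red and blue, not necessarily proper.
Its {\it parts} are its monochromatic components.
Given an ordering of the parts, a part is {\it anchored} if one of its vertices is adjacent to both ends of an edge of an earlier part.
Theorem~\ref{thm:planar} will follow from the next result.

\begin{theorem}\label{thm:partition}
Every planar graph $H$ with minimum degree at least $3$ has a bicoloring, and an ordering of its parts, such that every monochromatic cycle is a triangle and every part has a cut edge or is anchored.
\end{theorem}

Here a cut edge of a part is an edge lying on no cycle of that part.

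\subsection{Tutte cycles}

Let $D$ be a $2$-connected plane graph with outer cycle $C$.
A path or cycle $Q$ is {\it Tutte} if each component $X$ of $D-V(Q)$ satisfies $|N(X)|\le3$, and $|N(X)|\le2$ if $X$ contains a vertex of $C$.

\begin{theorem}\label{thm:tutte}
Let $D$ and $C$ be as above.
\begin{enumerate}[(i)]
\item {\rm(Tutte~\cite{Tutte})} For any two vertices of $C$ and any edge $e$ of $C$, some Tutte path between the two vertices contains $e$.
\item {\rm(Thomas and Yu~\cite{TY}, Sanders~\cite{San})} Any three edges of $C$ lie on a Tutte cycle.
\end{enumerate}
\end{theorem}

Subdividing all edges shows that this also holds for multigraphs, where two vertices joined by at least two edges count as $2$-connected.
We use it in the following dual form.
A block is {\it cyclic} if it contains a cycle.

\begin{lemma}\label{lem:dual}
Let $M$ be a $2$-connected plane multigraph, and let $x_1,x_2,x_3$ be neighbors of a vertex $r$, not necessarily distinct.
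Then $M$ has a bicoloring with exactly two parts, with $r$ red and $x_1,x_2,x_3$ blue, such that each cyclic block $B$ of either part satisfies the following.
\begin{enumerate}[(i)]
\item $M-V(B)$ is connected, so all faces of $B$ but one are faces of $M$.
\item At most three vertices of $B$ have a neighbor outside $B$, and at most two if $r\in V(B)$.
\item If $x_2=x_3$ and $x_1\in V(B)$, then at most two vertices of $B$ have a neighbor outside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the dual of $M$, drawn with $r$ as its outer face, and let $e_i$ be the dual of an edge $rx_i$.
If $x_2\ne x_3$, let $Q$ be a Tutte cycle through $e_1,e_2,e_3$.

Suppose that $x_2=x_3$.
If $e_2=e_1$, replace $e_2$ by another outer edge.
The blocks of $D-e_1$ form a chain between the ends of $e_1$, and the outer face of $D-e_1$ contains the faces $r$ and $x_1$.
Applying Theorem~\ref{thm:tutte}~(i) in each cyclic block of the chain, we get a path through $e_2$ between the ends of $e_1$.
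Let $Q$ be this path together with $e_1$.

In both cases, each component of $D-V(Q)$ has at most three neighbors.
It has at most two if it meets the boundary of the face $r$ or, in the second case, of the face $x_1$.
Color the vertices of $M$ inside $Q$ blue and the others red.
A cycle of $D$ is dual to a minimal edge cut of $M$, so there are exactly two parts.

Let $B$ be a cyclic block of a part.
Each component of $M-V(B)$ has two neighbors in $B$, so by the maximality of $B$ it meets the other part.
That part is connected, which gives (i).

Let $X$ be the set of faces of $B$ that are faces of $M$, and let $C_B$ bound the remaining face of $B$.
A face of $M$ is a vertex of $Q$ exactly when its boundary is not monochromatic.
Again by the maximality of $B$, each face outside $X$ with an edge on $C_B$ lies on $Q$.
So $X$ is a component of $D-V(Q)$.
The $b$ vertices of $B$ with outside neighbors split $C_B$ into $b$ paths, each lying on a face in $N(X)$.
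These $b$ faces are distinct, as otherwise a closed curve through one of them and through $X$ would separate $M-V(B)$.
Thus $b\le|N(X)|$, which gives (ii) and (iii).
\end{proof}

\subsection{The partition}

\begin{lemma}\label{lem:patch}
Let $K$ be a $2$-connected plane graph with outer cycle $C$, and let $T\subseteq V(C)$ with $|T|\in\{2,3\}$.
Call a part {\rm good} if it has a cut edge or contains a $2$-vertex of $K$ outside $T$.
Then $K$ has a bicoloring, and an ordering of its parts, such that
\begin{enumerate}[(i)]
\item every monochromatic cycle is a triangle;
\item the first part is red, contains $T$, and is good if $|T|=2$;
\item every other part is good or anchored.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|E(K)|$.
If $K$ is a triangle, color it red.
For a subgraph $L$, let $\partial L$ be the set of its vertices that lie in $T$ or are incident with an edge of $K$ outside $L$.
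If $L$ is connected and $B$ is a block of $L$, then
\begin{equation}\label{eq:block}
|\partial B|\le|\partial L|.
\end{equation}
Indeed, each $v\in\partial B\setminus\partial L$ is a cut vertex of $L$.
As $K$ is $2$-connected, the portion of $L$ that $v$ separates from $B$ contains a vertex of $\partial L$, and these portions are disjoint.

We will use the following {\it refinement}.
Suppose that $K$ has a bicoloring with exactly two parts, where $T$ is red and $|\partial B|\le3$ for every cyclic block $B$ of either part.
As in Lemma~\ref{lem:dual}, $K-V(B)$ is connected.
In our applications either $B=C$ is a triangle, or $B$ misses a vertex of $C$; so $\partial B$ lies on the outer cycle of $B$.
Also $|\partial B|\ge2$.
Recolor each $B$ by the induction hypothesis for $(B,\partial B)$, exchanging the colors if $B$ is blue.

The vertices of $\partial B$ keep their color and stay connected, and the other vertices of $B$ have no neighbors outside $B$.
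Hence (i) holds, and each of the two old parts leaves one {\it main part}, which contains its cut edges and all the sets $\partial B$ of its blocks.
Every other part lies in a single block $B$.
Order the red main part first, the blue main part second, and the rest as in their blocks.
It remains only to check the two main parts.
A main part is good if the old part had a cut edge or a cyclic block $B$ with $|\partial B|=2$.
If the old blue part was anchored, then so is the blue main part, since the ends of red--blue edges stay in the main parts.

\medskip\noindent
{\it Case 1: $V(C)=T$.}
Then $C$ is a triangle.
If $K-T$ is disconnected, apply induction to $K[V(R)\cup T]$ for each component $R$ of $K-T$, and combine the bicolorings.
By (i), no red path through $R$ joins two vertices of $T$, so the result is as required.

If no vertex outside $T$ has two neighbors in $T$, delete an edge $e$ of $C$.
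The graph $K-e$ has one or two blocks $B$, each with $\partial B\subseteq T$.
Color $T$ red and apply induction to the cyclic ones.
The two edges of $C-e$ lie in no triangle of $K-e$, so they are cut edges of the first part.
Hence the only new monochromatic cycle created by restoring $e$ is $C$.

So assume that $K-T$ is connected and has a vertex $z$ with two neighbors in $T$.
Contract $C$ to a vertex $r$, obtaining a $2$-connected multigraph $M$.
The edges at $r$ form at most three cyclic intervals, according to their ends in $T$.
Apply Lemma~\ref{lem:dual} so that the first edge of each interval has a blue end.
By Lemma~\ref{lem:dual}~(i), a red block uses consecutive edges at $r$, so they all have the same end in $T$.
Thus, with $T$ red, the blocks of the two parts of $K$ are $C$ and those of the two parts of $M$, and each has $|\partial B|\le3$.
The two edges from $z$ to $r$ cannot lie in one red block, so $z$ is blue and the blue part is anchored.
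Refinement finishes this case.

\medskip\noindent
{\it Case 2: $V(C)\ne T$.}
The set $T$ splits $C$ into $|T|$ paths.
Let $A$ be a longest one, with ends $t$ and $t'$; it has an inner vertex.
If there are three paths, all of length $2$, choose $A$ so that its inner vertex is not adjacent to all of $T$; this is possible by planarity.
Let $S$ be the other $t$--$t'$ path in $C$.
Let $t''$ be the third vertex of $T$, or $t''=t$ if $|T|=2$.
Let $R$ be the component of $K-V(S)$ containing the inner vertices of $A$.

In $K[V(R)\cup V(S)]$, contract $S$ to a vertex $r$ and delete loops.
The resulting multigraph $M$ is $2$-connected.
Let $f_1,\dots,f_m$ be the edges at $r$ in their order along $S$ from $t$ to $t'$, and let $f_\ell$ be the last one whose end in $S$ lies on $S[t,t'']$.
Apply Lemma~\ref{lem:dual} with $x_2=x_3$, choosing $\{x_1,x_2\}$ to contain the ends of $f_1$ and $f_\ell$ in $R$, and to have two elements unless $r$ has only one neighbor.
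Keep the resulting colors on $R$, and color $K-V(R)$ red.
There are exactly two parts.

Let $t=q_1,q_2,\dots,q_s=t'$ be the vertices of $N(R)$ in their order along $S$.
By planarity, $K-V(R)$ is the union of connected graphs $L_1,\dots,L_{s-1}$, where $L_i$ contains $S[q_i,q_{i+1}]$ and meets the rest of $K$ only in $q_i$ and $q_{i+1}$.
In particular, $\partial L_i\subseteq\{q_i,q_{i+1},t''\}$.

Let $B$ be a cyclic red block of $M$ containing $r$.
Its edges at $r$ are consecutive and avoid $f_1$ and $f_\ell$, so their indices are all below $\ell$ or all above $\ell$.
Let $q_i,\dots,q_j$ be their ends in $S$.
Then $t''$ is not an inner vertex of $S[q_i,q_j]$.
Let $\widehat B$ be the subgraph of $K$ formed by the edges of $B$ and by $L_i,\dots,L_{j-1}$.
By Lemma~\ref{lem:dual}~(ii), $\partial\widehat B$ contains at most one vertex besides $q_i$ and $q_j$.

The graphs $\widehat B$, together with the graphs $L_i$ not contained in any of them, form a chain along $S$ whose members are attached at single vertices.
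So each cyclic block of a part of $K$ is a block of one of these graphs, or is a block of a part of $M$ avoiding $r$.
By~\eqref{eq:block} and Lemma~\ref{lem:dual}~(ii), refinement applies.

If $|T|=2$, then $f_\ell$ is the last edge at $t$, so $L_1$ lies in no $\widehat B$, and $|\partial L_1|=2$.
Any block of $L_1$ then shows that the red main part is good.

If $x_1\ne x_2$, then $x_1$ lies on a cut edge of the blue part or, by Lemma~\ref{lem:dual}~(iii), in a cyclic block $B$ with $|\partial B|=2$.
So the blue main part is good.
If $x_1=x_2$, then $R$ is the single vertex $x_1$, since $M$ is $2$-connected.
Then $A$ has length $2$ and $S$ has at most five vertices.
By the choice of $A$, $x_1$ does not have three pairwise non-adjacent neighbors on $S$.
So $x_1$ is a $2$-vertex or has two adjacent neighbors, and the blue part is good or anchored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
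We may assume that $H$ is connected.
Root it at a vertex, and call the vertex of a block nearest to the root its {\it top}.
Make each cut edge of $H$ monochromatic.
Apply Lemma~\ref{lem:patch} to each cyclic block, with $T$ consisting of its top and one neighbor, drawn on the outer face.
Exchange colors in blocks as needed so that the bicolorings agree at cut vertices.

We claim that a part containing the top of a block has a cut edge, and use induction from the leaves of the block tree.
The claim is clear if the block is an edge.
Otherwise the first part of the block is good.
So it has a cut edge, or it contains a $2$-vertex of the block other than the top.
As $H$ has minimum degree at least $3$, such a vertex is the top of a lower block, and the claim follows.

Hence a part of $H$ with no cut edge lies in a single block, where it is neither first nor good, so it is anchored there.
List the parts with cut edges first, and then the others as in their blocks.
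\end{proof}

\subsection{The coloring}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
First let $G$ be a counterexample with girth at least $5$ and with as few vertices as possible.
It has no vertex of degree at most $1$, since such a vertex can be colored last, avoiding the pair of its neighbor.
Suppose that $uxyv$ is a path in which $x$ and $y$ are $2$-vertices.
Take a PCF $6$-coloring of $G-\{x,y\}$, color $x$ outside $P(u)\cup\{\vp(v)\}$, and then color $y$ outside $P(v)\cup\{\vp(u),\vp(x)\}$.
This is a PCF $6$-coloring of $G$, a contradiction.

Thus, for both classes in the theorem, we may assume that $G$ has minimum degree at least $2$, no two $2$-vertices are adjacent, and no $2$-vertex lies on a $4$-cycle.
Obtain $H$ by replacing each $2$-vertex by an edge between its neighbors.
Call such an edge {\it long}, with the $2$-vertex as its {\it midpoint}, and call the other edges {\it short}.
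Then $H$ is a simple planar graph with minimum degree at least $3$, and each triangle of $H$ has at least two long edges.

Apply Theorem~\ref{thm:partition} to $H$.
Use the palette $\{1,2,3\}$ for red parts and $\{4,5,6\}$ for blue parts.
We color each part $F$ properly, together with some midpoints, so that each vertex of $F$ has its pair in the palette of $F$ and has exactly one colored $G$-neighbor with its reserved color.
We describe this for a red part.

If $F$ has a cut edge, start with one.
If it is short, assign $(1,2)$ and $(2,1)$ to its ends.
If it is long, assign $(1,3)$ and $(2,3)$ to its ends and color its midpoint $3$.
If $F$ has no cut edge, then it is anchored, so some $x\in V(F)$ has a long edge to an earlier part, which is blue.
Assign $(1,2)$ to $x$ and color the midpoint of this edge $2$.
No other part colors this midpoint, and its color is not in the pair of its blue end.

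Now add the remaining blocks of $F$ one at a time, each meeting the colored portion of $F$ in one vertex $u$.
By symmetry, suppose that $u$ has been assigned $(1,2)$.
\begin{itemize}
\item For a short edge $ux$, assign $(3,1)$ to $x$.
\item For a long edge $uy$, assign $(2,3)$ to $y$ and color the midpoint $3$.
\item For a triangle $uxy$ with $ux$ short, the other two edges are long. Apply the two rules above to $ux$ and $uy$.
\item For a triangle $uxy$ with $xy$ short, assign $(2,3)$ to $x$ and $(3,2)$ to $y$.
\item For a triangle $uxy$ with three long edges, assign $(2,1)$ to $x$ and $(3,1)$ to $y$, and color the midpoint of $xy$ with $1$.
\end{itemize}
In each case $u$ gains no $G$-neighbor of color $2$, and each new vertex sees its reserved color exactly once.

Finally, color each remaining midpoint with a color outside the pairs of its two neighbors; at most four colors are excluded.
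Adjacent parts use disjoint palettes, so the coloring is proper on both $G$ and $H$, and each vertex of $H$ sees its reserved color exactly once in $G$.
Each midpoint sees two distinct colors.
Hence $\pcf(G)\le6$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Liu's bound $2w+1$ holds for list coloring, and there it cannot be improved.
Consider a rooted tree of height $w+1$ in which each vertex of depth at most $w$ has, for every $2w$-subset $L$ of $\{1,\dots,4w\}$, exactly $w+1$ children with list $L$.
On the non-root vertices, join each leaf to its $w$ ancestors; this graph has treewidth at most $w$.
Given a PCF coloring from these lists, descend for $w$ steps from the root.
At each step, choose a child whose list avoids the pairs of the vertices chosen so far and whose subtree avoids their witnesses.
The $w$ chosen vertices have disjoint pairs.
Some leaf below them has the union of these pairs as its list and is none of their witnesses, so it has no admissible color.
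Thus Theorem~\ref{thm:upper} has no list version for $w\ge3$.

Let $f(w)$ be the maximum of $\pcf$ over graphs of treewidth at most $w$.
We have shown that $\lceil4(w+1)/3\rceil\le f(w)\le\lceil3(w+1)/2\rceil$, and the first open value is $f(4)\in\{7,8\}$.
We ask whether $f(w)=(\frac43+o(1))w$.

Cho et al.~\cite{CCKP} asked for the least girth $g_c$ that makes every planar graph PCF $c$-colorable.
By Theorem~\ref{thm:planar}, $g_6\le5$, and by Theorems~\ref{thm:known} and~\ref{thm:example}, $5\le g_5\le7$.
The conjecture of Fabrici et al.\ states that $g_6=3$.
Our argument stops at a vertex lying in two monochromatic triangles whose four edges at that vertex are short, since it then sees both other colors of its palette twice.

\end{document}
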